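\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:}\ }%
{\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{A Short Proof of the Central Limit Theorem for Interacting Markov Chain
Monte Carlo Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the multivariate central limit theorem
of Bercu, Del Moral and Doucet for interacting Markov chain Monte Carlo
algorithms, under their hypotheses and for any number of levels. After a bounded
correction, the partial sums of the successive chains obey a finite linear
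recursion. An explicit integrating factor turns this recursion into a single
martingale, and the constants in the limiting variance come from Euler's integral
for the factorial. Only first and second moments are used. The same argument
gives the joint limit law of the different levels.

\medskip
\emph{Mathematics Subject Classification}: Primary: 60F05, 60J22; Secondary:
60G42, 65C05.
\end{abstract}

\section{Introduction}

\subsection{Nonlinear measure-valued equations}

Consider measurable spaces $S^{(l)}$, $l\geq0$, carrying probability measures
$\pi^{(l)}$, each obtained from the previous one through a possibly nonlinear
mapping:
\begin{equation}
\pi^{(l)}=\Phi^{(l)}(\pi^{(l-1)}),\qquad l\geq1. \label{phi}
\end{equation}
Interacting Markov chain Monte Carlo (i-MCMC) methods \cite{brockwell,dd}
approximate these measures by running one chain per level and feeding each chain
with the occupation measure of the chain below it. Bercu, Del Moral and Doucet
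proved a multivariate central limit theorem (CLT) for these algorithms, first for
conditionally independent sampling \cite{bdd09} and then for general Markov
transitions \cite[Theorem 2.1]{bdd12}. This article gives a short proof of the
general theorem.

\subsection{Notation and conventions}

We write $\mathcal{P}(S)$ for the probability measures on $S$, $\B(S)$ for the
bounded measurable functions with the supremum norm $\|\cdot\|$, and $\B_1(S)$
for the unit ball of $\B(S)$. Measures and kernels act on functions by
$\mu(f)=\int f\,d\mu$ and $Mf(x)=\int M(x,dy)f(y)$, and $(\mu M)(f)=\mu(Mf)$.
With $\osc(f)=\sup f-\inf f$, the Dobrushin coefficient of a Markov kernel is
$\beta(M)=\sup\{\osc(Mf):\osc(f)\leq1\}$.

The letter $c$ denotes finite constants that may depend on the model and on the
levels involved, but never on time indices. We write $Y=O(a)$ if $|Y|\leq ca$.
For $r=1,2$, we write $Y=O_r(a)$ if $|Y|$ is bounded by a random variable whose
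$\mathbb{L}_r$-norm is at most $ca$. As is implicit in \cite{bdd12}, kernels and
integrands that depend on an empirical measure are taken to be jointly measurable
in its atoms and in their other arguments, so that Fubini's theorem applies.

\subsection{Examples}
\label{examples}

Given positive bounded potentials $G_l$, put $\Psi_l(\mu)(f)=\mu(G_lf)/\mu(G_l)$.
\emph{Feynman-Kac models} correspond to $\Phi^{(l)}(\mu)=\Psi_{l-1}(\mu)L_l$ for
some Markov kernels $L_l$. \emph{Interacting annealing models} \cite{atchade}
involve further Markov kernels $K_l$ and a parameter $\epsilon\in[0,1)$, and
correspond to
\[
\Phi^{(l)}(\mu)=(1-\epsilon)\sum_{n\geq0}\epsilon^n\,\Psi_{l-1}(\mu)L_lK_l^n .
\]

\subsection{Interacting Markov chain Monte Carlo methods}

For $l\geq1$ and $\mu\in\mathcal{P}(S^{(l-1)})$, let $M^{(l)}_\mu$ be a Markov
kernel on $S^{(l)}$ that leaves $\Phi^{(l)}(\mu)$ invariant. For the annealing
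models one can take
$M^{(l)}_\mu(x,\cdot)=\epsilon K_l(x,\cdot)+(1-\epsilon)\Psi_{l-1}(\mu)L_l$. At
level $0$ there is a single kernel $M^{(0)}$, which leaves $\pi^{(0)}$ invariant;
we read $M^{(0)}_\mu=M^{(0)}$ and $\Phi^{(0)}(\mu)=\pi^{(0)}$ whatever the symbol
$\mu$.

The algorithm produces processes $X^{(l)}=(X^{(l)}_p)_{p\geq0}$ with occupation
measures
\[
\eta^{(l)}_n=\frac1{n+1}\sum_{p=0}^n\delta_{X^{(l)}_p}.
\]
Given the lower levels, $X^{(l)}$ is a Markov chain with an arbitrary fixed
initial law and with transition $M^{(l)}_{\eta^{(l-1)}_p}$ at time $p$. Let
$\F_p$ be generated by the states of all levels up to time $p$. The transitions
used at time $p$ depend only on these states. Grouping the factors of the joint
law by time instead of by level therefore gives, for every $k$,
\begin{equation}
\mathbb{P}\Big(X^{(0)}_{p+1}\in dx^0,\ldots,X^{(k)}_{p+1}\in dx^k\,\Big|\,\F_p\Big)
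=\prod_{l=0}^kM^{(l)}_{\eta^{(l-1)}_p}(X^{(l)}_p,dx^l), \label{joint}
\end{equation}
which is the description of the algorithm in \cite[(5.1)]{bdd12}.

\subsection{Contribution and organization of the paper}

The proof in \cite{bdd12} has three layers. It first develops a fluctuation
theory for local random fields indexed by a class of weight arrays. It then
expands $\eta^{(k)}_n-\pi^{(k)}$ in iterated time averages of the local errors.
Finally, it uses the asymptotics of the weights that these iterated averages
produce. The last two layers are imported from
\cite[Propositions 5.2 and 6.1]{bdd09}, and the required $\mathbb{L}_m$-bounds
from \cite{bdd09,dd}.

We replace these layers by one recursion. To a test function at level $k$ we
attach $k+1$ real sequences $T^j$, where $T^j$ is a centered partial sum along
the chain of level $k-j$ plus a bounded correction. They satisfy
\[
T^j_{p+1}-T^j_p=\text{martingale increment}+\frac1p\,T^{j+1}_p+O_1(1/p),
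\qquad T^{k+1}=0 .
\]
In the combination $\sum_j\frac{\log^j(n/p)}{j!}\,T^j_p$ the drift terms cancel.
The CLT for bounded martingale differences then applies once, and the variance is
read off from $\int_0^1\log^{2j}(1/t)\,dt=(2j)!$. There is no multilevel
expansion, no analysis of iterated averages and no limit theorem for local
fields. We need neither moments of order above two nor almost sure convergence,
and we use no result of \cite{bdd09,bdd12,dd}.

The individual tools are known. Extracting a martingale through a Poisson
equation with a moving parameter is standard in stochastic approximation and
adaptive MCMC \cite{am,bmp}. We share this step, and the computation of the local
variance, with \cite[Section 3]{bdd12}. Proving moment bounds by induction on the
level is the approach of \cite{bdd09,dd}. The rank-one normalization of the
Poisson equation in Lemma~\ref{resolvent} is that of Kemeny \cite{kemeny} for
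finite chains, and perturbation identities of that kind go back to Schweitzer
\cite{schweitzer}. Our integrating factor is a row of the matrix $(n/p)^N$, with
$N$ a nilpotent Jordan block; such matrix powers are familiar from urn models and
stochastic approximation \cite{baihu,zhang}. Our contribution is the direct
reduction of the measure-valued problem to this finite recursion.

Section~\ref{results} states the hypotheses and the theorem.
Section~\ref{onelevel} studies a single level, and Section~\ref{main} combines
the levels and proves the theorem. Section~\ref{jointsec} is a complement on the
joint law of the levels.

\section{Statement of the result}
\label{results}

\subsection{Regularity conditions}

We assume (H1) and (H3) for every $l\geq1$, and (H2) for every $l\geq0$.

\begin{itemize}
\item[(H1)] There is a bounded integral operator
$D_l:\B(S^{(l)})\to\B(S^{(l-1)})$ such that, for all
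$\mu\in\mathcal{P}(S^{(l-1)})$ and $f\in\B_1(S^{(l)})$,
\[
\big|[\Phi^{(l)}(\mu)-\pi^{(l)}](f)-[\mu-\pi^{(l-1)}](D_lf)\big|
\leq\int\big|[\mu-\pi^{(l-1)}]^{\otimes2}(g)\big|\,\Theta_l(f,dg).
\]
Here $\Theta_l(f,\cdot)$ is a positive measure on the countable sums
$g=\sum_ia_i\,g^1_i\otimes g^2_i$, with $g^1_i,g^2_i\in\B(S^{(l-1)})$ and
$|g|:=\sum_i|a_i|\,\|g_i^1\|\,\|g_i^2\|<\infty$, and
\[
\sup_{\|f\|\leq1}\int|g|\,\Theta_l(f,dg)<\infty .
\]

\item[(H2)] For some integer $n_l\geq1$, we have
$m_l:=\sup_\mu\beta\big((M^{(l)}_\mu)^{n_l}\big)<1$.

\item[(H3)] There are positive measures $\Gamma_{l,\mu}(f,\cdot)$ on
$\B(S^{(l-1)})$ and a finite constant $\Lambda_l$ such that, for all
$\mu,\nu\in\mathcal{P}(S^{(l-1)})$ and $f\in\B(S^{(l)})$,
\[
\big\|(M^{(l)}_\mu-M^{(l)}_\nu)f\big\|\leq\int|[\mu-\nu](g)|\,\Gamma_{l,\mu}(f,dg)
\]
and $\int\|g\|\,\Gamma_{l,\mu}(f,dg)\leq\Lambda_l\|f\|$.
\end{itemize}

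These are conditions (2.1)--(2.5) of \cite{bdd12}, except that we require the
expansion (H1) only at the point $\pi^{(l-1)}$. Their verification for the models
of Section~\ref{examples} is discussed in \cite[Section 2.1]{bdd12}.

\subsection{The multivariate central limit theorem}

Put $D_{l,k}=D_lD_{l+1}\cdots D_k$ for $l\leq k$, and $D_{k+1,k}=Id$. For
$f\in\B(S^{(l)})$, put $\bar f=f-\pi^{(l)}(f)$ and
\begin{equation}
\sigma_l^2(f)=\pi^{(l)}(\bar f^{\,2})
+2\sum_{n\geq1}\pi^{(l)}\Big(\bar f\;\big(M^{(l)}_{\pi^{(l-1)}}\big)^n\bar f\Big).
\label{sigma}
\end{equation}
Let $\sigma_l(f,g)$ be the symmetric bilinear form with
$\sigma_l(f,f)=\sigma_l^2(f)$.

\begin{theo}[Bercu, Del Moral and Doucet]
\label{clt}
Assume (H1)--(H3) and fix $k\geq0$. As $n\to\infty$, the finite dimensional
distributions of the field $U^{(k)}_n=\sqrt{n+1}\,[\eta^{(k)}_n-\pi^{(k)}]$ on
$\B(S^{(k)})$ converge to those of
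\begin{equation}
U^{(k)}=\sum_{j=0}^k\frac{\sqrt{(2j)!}}{j!}\;V^{(k-j)}D_{k-j+1,k}, \label{limit}
\end{equation}
where the $V^{(l)}$ are independent centered Gaussian fields with covariances
$\sigma_l$.
\end{theo}

The one limit theorem that we quote is the following special case of
\cite[Corollary 3.1]{hh}.

\medskip\noindent\textbf{Martingale CLT.} \emph{For $1\leq p<n$, let $Y_{n,p}$ be
$\F_{p+1}$-measurable with $\E(Y_{n,p}\,|\,\F_p)=0$. Suppose that
$|Y_{n,p}|\leq\varepsilon_n$ for some constants $\varepsilon_n\to0$, and that
$\sum_p\E(Y_{n,p}^2\,|\,\F_p)$ converges in probability to a constant $s^2\geq0$.
Then $\sum_pY_{n,p}$ converges in law to $\mathcal{N}(0,s^2)$.}
\medskip

Related CLTs have been obtained in other settings. Atchad\'e \cite{atchade}
studies interacting annealing and equi-energy samplers. Fort, Moulines, Priouret
and Vandekerkhove \cite{fmpv} allow unbounded functions and geometrically ergodic
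kernels. Their general theorem assumes the asymptotic normality of the
contribution of the driving process, and their application is worked out for two
levels. Caprio and Johansen \cite{cj} treat sequential and interacting MCMC by
differentiating a kernel with respect to its invariant measure, under assumptions
on the approximating measures.

\section{On the fluctuations of a single level}
\label{onelevel}

\subsection{Description of the setting}

Fix a level $l$ and a deterministic function $f\in\B_1(S^{(l)})$. The constants
in this section do not depend on $f$, and the estimates extend to all bounded
functions by homogeneity. We drop the superscript $(l)$ and set
\[
\eta'_p=\eta^{(l-1)}_p,\qquad\pi'=\pi^{(l-1)},\qquad
M_p=M_{\eta'_p},\qquad M=M_{\pi'} .
\]
For $l=0$, our conventions give $M_p=M$ and $\Phi(\eta'_p)=\pi$. All estimates
are for $p\geq1$.

\subsection{Resolvent operators and corrected sums}

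\begin{lem}
\label{resolvent}
For every $\mu$, the operator $A_\mu u=u-M_\mu u+\pi(u)$ is a bijection of
$\B(S)$. Its inverse $R_\mu$ is bounded uniformly in $\mu$, and
\begin{equation}
\pi R_\mu=\Phi(\mu),\qquad R_\mu-R_\nu=R_\mu(M_\mu-M_\nu)R_\nu . \label{resid}
\end{equation}
\end{lem}

\begin{pf}
Invariance gives $\Phi(\mu)A_\mu=\pi$. Hence $A_\mu u=0$ forces $\pi(u)=0$ and
$u=M_\mu u$. By (H2), $u$ is then constant, and so $u=0$. Invariance and (H2)
also give
\[
\|M_\mu^nf-\Phi(\mu)(f)\|\leq\osc(M_\mu^nf)\leq2\,m_l^{\lfloor n/n_l\rfloor}.
\]
Thus $u=\sum_{n\geq0}[M_\mu^nf-\Phi(\mu)(f)]$ satisfies $\|u\|\leq c$ and
$u-M_\mu u=f-\Phi(\mu)(f)$, and the preimage of $f$ is
$R_\mu f=u-\pi(u)+\Phi(\mu)(f)$. The identities (\ref{resid}) follow from
$\Phi(\mu)A_\mu=\pi$ and $A_\nu-A_\mu=M_\mu-M_\nu$.
\end{pf}

Put $h_p=R_{\eta'_p}f$ and $h=R_{\pi'}f=\pi(f)+\sum_{n\geq0}M^n\bar f$, and define
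\[
T_p=\sum_{q=0}^{p-1}\bar f(X_q)+h_p(X_p),\qquad
\xi_p=h_p(X_{p+1})-M_ph_p(X_p).
\]
Both are linear in $f$; we write $T^{(l)}_p(f)$ and $\xi^{(l)}_p(f)$ when the
level and the function matter. The $\xi_p$ are uniformly bounded and
$\F_{p+1}$-measurable, and $\E(\xi_p\,|\,\F_p)=0$ by (\ref{joint}). Since
$\|h_p\|\leq c$,
\begin{equation}
T_p=p\,[\eta_p-\pi](f)+O(1). \label{Teta}
\end{equation}

\begin{lem}
\label{onestep}
We have $T_{p+1}-T_p=\xi_p+[\Phi(\eta'_p)-\pi](f)+O(1/p)$.
\end{lem}

\begin{pf}
By Lemma~\ref{resolvent}, $f=h_p-M_ph_p+\Phi(\eta'_p)(f)$. Evaluating at $X_p$
gives
\[
T_{p+1}-T_p=\xi_p+[\Phi(\eta'_p)-\pi](f)+(h_{p+1}-h_p)(X_{p+1}).
\]
The last term vanishes if $l=0$. Otherwise
$|[\eta'_{p+1}-\eta'_p](g)|\leq2\|g\|/(p+2)$ for all $g$, so that (\ref{resid})
and (H3) yield $\|h_{p+1}-h_p\|\leq c\,\|(M_{p+1}-M_p)h_p\|\leq c/p$ along every
trajectory.
\end{pf}

\subsection{Mean square estimates and a linear recursion}

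\begin{prop}
\label{L2}
Each of $\|(M_p-M)f\|$, $\|h_p-h\|$ and $[\eta_p-\pi](f)$ is $O_2(p^{-1/2})$.
\end{prop}

\begin{pf}
We use induction on $l$. The first quantity vanishes if $l=0$. If $l\geq1$, (H3)
bounds it by $\int|[\eta'_p-\pi'](g)|\,\Gamma_{l,\pi'}(f,dg)$. The measure
$\Gamma_{l,\pi'}(f,\cdot)$ is deterministic, so Minkowski's inequality and the
third estimate at level $l-1$ give the first estimate at level $l$.

By (\ref{resid}), $\|h_p-h\|\leq c\,\|(M_p-M)h\|$. The first estimate, applied to
the deterministic function $h$, gives the second.

Finally, $[\Phi(\eta'_p)-\pi](f)=\pi(h_p-h)=O_2(p^{-1/2})$. Summing the identity
of Lemma~\ref{onestep} and using the orthogonality of the $\xi_p$, we get
$T_p=O_2(\sqrt p)$. By (\ref{Teta}), this is the third estimate.
\end{pf}

\begin{prop}
\label{recursion}
With the middle term on the right omitted when $l=0$,
\[
T^{(l)}_{p+1}(f)-T^{(l)}_p(f)=\xi^{(l)}_p(f)+\frac1p\,T^{(l-1)}_p(D_lf)+O_1(1/p).
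\]
\end{prop}

\begin{pf}
For $l=0$ this is Lemma~\ref{onestep}. For $l\geq1$, the Cauchy-Schwarz
inequality and Proposition~\ref{L2} at level $l-1$ give
$\E\big|[\eta'_p-\pi']^{\otimes2}(g)\big|\leq c\,|g|/p$ for every $g$ as in (H1).
Therefore
\[
[\Phi(\eta'_p)-\pi](f)=[\eta'_p-\pi'](D_lf)+O_1(1/p).
\]
Insert this in Lemma~\ref{onestep} and use (\ref{Teta}) at level $l-1$.
\end{pf}

\subsection{Conditional variances}

\begin{prop}
\label{bracket}
For every integer $m\geq0$, as $n\to\infty$,
\[
\frac1n\sum_{p=1}^{n-1}\log^m(n/p)\;\E(\xi_p^2\,|\,\F_p)\longrightarrow
m!\;\sigma_l^2(f)\qquad\text{in }\mathbb{L}_1 .
\]
\end{prop}

\begin{pf}
We have $\E(\xi_p^2\,|\,\F_p)=v_p(X_p)$ with $v_p=M_p(h_p^2)-(M_ph_p)^2$. Put
$v=M(h^2)-(Mh)^2$. Since $\pi M=\pi$ and $h-Mh=\bar f$, the series for $h$ gives
\[
\pi(v)=\pi\big(h^2-(Mh)^2\big)=\pi\big(\bar f\,(h+Mh)\big)=\sigma_l^2(f).
\]
By Proposition~\ref{L2},
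\[
\|v_p-v\|\leq c\,\big(\|h_p-h\|+\|(M_p-M)h\|+\|(M_p-M)(h^2)\|\big)=O_2(p^{-1/2}),
\]
and $[\eta_r-\pi](v)=O_2(r^{-1/2})$. Together these show that
\[
B_r:=\sum_{p=1}^r\big[v_p(X_p)-\sigma_l^2(f)\big]=O_2(\sqrt r).
\]
Set $a_p=\log^m(n/p)$ for $1\leq p<n$, and $a_n=0$. This sequence is
nonincreasing, so summation by parts gives
\[
\frac1n\sum_{p=1}^{n-1}a_p\big[v_p(X_p)-\sigma_l^2(f)\big]
=\frac1n\sum_{r=1}^{n-1}(a_r-a_{r+1})B_r=O_2\Big(\frac{\log^mn}{\sqrt n}\Big).
\]
Lastly, $\frac1n\sum_pa_p$ is a Riemann sum of a monotone integrable function,
and it converges to $\int_0^1\log^m(1/t)\,dt=m!$.
\end{pf}

\section{A martingale approximation of the fluctuation fields}
\label{main}

Fix $k\geq0$ and $f\in\B(S^{(k)})$; constants may now depend on $f$. For
$0\leq j\leq k$, put
\[
f_j=D_{k-j+1,k}f\in\B(S^{(k-j)}),\qquad
T^j_p=T^{(k-j)}_p(f_j),\qquad\xi^j_p=\xi^{(k-j)}_p(f_j),
\]
and let $T^{k+1}_p=0$. Since $D_{k-j}f_j=f_{j+1}$ for $j<k$,
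Proposition~\ref{recursion} reads
\begin{equation}
T^j_{p+1}-T^j_p=\xi^j_p+\frac1p\,T^{j+1}_p+O_1(1/p),\qquad0\leq j\leq k.
\label{system}
\end{equation}

\begin{prop}
\label{approx}
For $n\geq3$,
\[
U^{(k)}_n(f)=\sum_{p=1}^{n-1}Y_{n,p}+O_1\Big(\frac{\log^{k+1}n}{\sqrt n}\Big),
\quad\text{where}\quad
Y_{n,p}=\frac1{\sqrt n}\sum_{j=0}^k\frac{\log^j(n/p)}{j!}\;\xi^j_p .
\]
\end{prop}

\begin{pf}
On $[1,n]$, let $w_j(t)=\log^j(n/t)/j!$, with $w_0=1$ and $w_{-1}=0$. For
$0\leq j\leq k$ we have $w_j'(t)=-w_{j-1}(t)/t$ and
$w_j''(t)=O(t^{-2}\log^kn)$. Also $T^j_{p+1}=T^j_p+O(1)$ and $T^j_{p+1}=O(p)$.
For $1\leq p<n$, Taylor's formula therefore gives
\[
[w_j(p+1)-w_j(p)]\,T^j_{p+1}=-\frac1p\,w_{j-1}(p)\,T^j_p+O\Big(\frac{\log^kn}p\Big).
\]
Add $w_j(p)$ times (\ref{system}) and sum over $j$. With
$Z_p=\sum_{j=0}^kw_j(p)T^j_p$, the result is
\[
Z_{p+1}-Z_p=\sqrt n\,Y_{n,p}
+\frac1p\sum_{j=0}^k\big[w_j(p)T^{j+1}_p-w_{j-1}(p)T^j_p\big]
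+O_1\Big(\frac{\log^kn}p\Big).
\]
The sum over $j$ telescopes to zero, because $T^{k+1}_p=0$ and $w_{-1}=0$. Now
sum over $1\leq p<n$. Since $Z_n=T^0_n$ and $Z_1=O(\log^kn)$, we obtain
\[
T^0_n=\sqrt n\sum_{p=1}^{n-1}Y_{n,p}+O_1(\log^{k+1}n).
\]
By (\ref{Teta}), $U^{(k)}_n(f)=T^0_n/\sqrt n+O(1/\sqrt n)$, and the claim follows.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{clt}]
The $Y_{n,p}$ are martingale differences bounded by $c\,n^{-1/2}\log^kn$. By
(\ref{joint}), the variables $\xi^0_p,\ldots,\xi^k_p$ are independent and
centered given $\F_p$. Proposition~\ref{bracket} thus yields
\begin{align*}
\sum_{p=1}^{n-1}\E(Y_{n,p}^2\,|\,\F_p)
&=\sum_{j=0}^k\frac1{j!^2}\;\frac1n\sum_{p=1}^{n-1}\log^{2j}(n/p)\,
\E\big((\xi^j_p)^2\,|\,\F_p\big)\\
&\longrightarrow\sum_{j=0}^k\frac{(2j)!}{j!^2}\,\sigma_{k-j}^2(f_j)
\qquad\text{in }\mathbb{L}_1 .
\end{align*}
The limit is the variance of $U^{(k)}(f)$ in (\ref{limit}). By the martingale CLT
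and Proposition~\ref{approx}, $U^{(k)}_n(f)$ converges in law to $U^{(k)}(f)$.
Both fields are linear in $f$, so the Cram\'er-Wold device gives the convergence
of all finite dimensional distributions.
\end{pf}

\section{Joint fluctuations of the levels}
\label{jointsec}

Theorem~\ref{clt} describes one level at a time. The martingales above all use
the same filtration, so the joint law follows at once.

\begin{prop}
\label{jointclt}
Under (H1)--(H3), the finite dimensional distributions of the family
$(U^{(k)}_n)_{k\geq0}$ converge to those of a centered Gaussian family
$(\widetilde U^{(k)})_{k\geq0}$ with
\[
\E\big(\widetilde U^{(a)}(f)\,\widetilde U^{(b)}(g)\big)
=\sum_{l=0}^{a\wedge b}\binom{a+b-2l}{a-l}\,\sigma_l(D_{l+1,a}f,\,D_{l+1,b}g).
\]
\end{prop}

\begin{pf}
By (\ref{joint}), the conditional covariances of the arrays that
Proposition~\ref{approx} attaches to $U^{(a)}_n(f)$ and $U^{(b)}_n(g)$ add up to
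\[
\sum_{l=0}^{a\wedge b}\;\frac1n\sum_{p=1}^{n-1}
\frac{\log^{a+b-2l}(n/p)}{(a-l)!\,(b-l)!}\;
\E\big(\xi^{(l)}_p(D_{l+1,a}f)\,\xi^{(l)}_p(D_{l+1,b}g)\,\big|\,\F_p\big).
\]
By Proposition~\ref{bracket} and polarization, this converges in $\mathbb{L}_1$
to the stated covariance. It remains to apply the martingale CLT to each finite
linear combination of such arrays.
\end{pf}

\noindent\textit{A toy example.} Let $S^{(l)}=\{-1,1\}$, let $X^{(0)}$ consist of
independent fair signs, and let $M^{(l)}_\mu(x,\cdot)=\Phi^{(l)}(\mu)=\mu$ for
$l\geq1$. The hypotheses hold with $D_l=Id$, and $\sigma_l^2(f)=1$ for $f(x)=x$.
The limits of $U^{(0)}_n(f)$ and $U^{(1)}_n(f)$ have variances $1$ and $3$, and
covariance $1$. Using the same field $V^{(0)}$ in (\ref{limit}) for $k=0$ and
$k=1$ would give covariance $\sqrt2$. Formula (\ref{limit}) must therefore be
read for each fixed $k$, and Proposition~\ref{jointclt} gives the dependence
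between levels. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{am} C. Andrieu and E. Moulines. On the ergodicity properties of some
adaptive MCMC algorithms. \emph{Ann. Appl. Probab.} 16 (2006), 1462--1505.

\bibitem{atchade} Y. F. Atchad\'e. A cautionary tale on the efficiency of some
adaptive Monte Carlo schemes. \emph{Ann. Appl. Probab.} 20 (2010), 841--868.

\bibitem{baihu} Z.-D. Bai and F. Hu. Asymptotics in randomized urn models.
\emph{Ann. Appl. Probab.} 15 (2005), 914--940.

\bibitem{bmp} A. Benveniste, M. M\'etivier and P. Priouret. \emph{Adaptive
Algorithms and Stochastic Approximations}. Springer, 1990.

\bibitem{bdd09} B. Bercu, P. Del Moral and A. Doucet. A functional central limit
theorem for a class of interacting Markov chain Monte Carlo methods.
\emph{Electron. J. Probab.} 14 (2009), 2130--2155. Proposition numbers are as
quoted in \cite{bdd12}.

\bibitem{bdd12} B. Bercu, P. Del Moral and A. Doucet. Fluctuations of interacting
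Markov chain Monte Carlo methods. \emph{Stochastic Process. Appl.} 122 (2012),
1304--1331. Numbering follows arXiv:1201.0480.

\bibitem{brockwell} A. Brockwell, P. Del Moral and A. Doucet. Sequentially
interacting Markov chain Monte Carlo methods. \emph{Ann. Statist.} 38 (2010),
3387--3411.

\bibitem{cj} R. Caprio and A. M. Johansen. A calculus for Markov chain Monte
Carlo: studying approximations in algorithms. arXiv:2310.03853.

\bibitem{dd} P. Del Moral and A. Doucet. Interacting Markov chain Monte Carlo
methods for solving nonlinear measure-valued equations. \emph{Ann. Appl. Probab.}
20 (2010), 593--639.

\bibitem{fmpv} G. Fort, E. Moulines, P. Priouret and P. Vandekerkhove. A central
limit theorem for adaptive and interacting Markov chains. \emph{Bernoulli} 20
(2014), 457--485; arXiv:1107.2574.

\bibitem{hh} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its
Application}. Academic Press, 1980.

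\bibitem{kemeny} J. G. Kemeny. Generalization of a fundamental matrix.
\emph{Linear Algebra Appl.} 38 (1981), 193--206.

\bibitem{schweitzer} P. J. Schweitzer. Perturbation theory and finite Markov
chains. \emph{J. Appl. Probab.} 5 (1968), 401--413.

\bibitem{zhang} L.-X. Zhang. Central limit theorems of a recursive stochastic
algorithm with applications to adaptive designs. \emph{Ann. Appl. Probab.} 26
(2016), 3630--3658; arXiv:1602.05708.

\end{thebibliography}

\end{document}
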